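\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\nld{NL(W,d)}

\begin{document}

\title[Surfaces containing an elliptic quartic]
{A three-term formula for surfaces containing an elliptic quartic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cukierman, Lopez and Vainsencher found the degree of the locus of surfaces of degree $d\geq4$ in $\PP^3$ that contain an elliptic quartic curve. We give a short, self-contained proof of their result. The degree is an integral over a Grassmannian minus two corrections, and all three terms are explicit sums of binomial coefficients. No computer is needed.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic quartic curve in $\PP^3$ is cut out by two quadrics, so a surface containing it has an equation $A_1Q_1+A_2Q_2=0$. For $d\geq4$ such surfaces are special in $\PP^N=|\OO_{\PP^3}(d)|$. Let $W$ be the closure of the family of smooth elliptic quartics in the Hilbert scheme, and let $\nld\subset\PP^N$ be the set of surfaces containing a member of $W$. We work over $\CC$.

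Cukierman, Lopez and Vainsencher \cite{clv} proved that $\deg\nld$ is given for $d\geq5$ by an explicit polynomial of degree $32$, and that $\deg NL(W,4)=\mathbf{38475}$. Their proof has three ingredients. The first is the description of $W$ as a double blow-up of a Grassmannian, due to Avritzer and Vainsencher \cite{av}. The second is Lopez's theorem on the Picard group of a general surface through a curve \cite{lopez}. The third is a computer evaluation of Bott's formula, in the manner of \cite{es}, over $525$ fixed points and for $49$ values of $d$, followed by interpolation. The number $38475$ was also obtained in \cite{bhors} from the modular forms of \cite{mp}.

We prove both statements (Theorem \ref{thm}) without assuming any of these results. The equations $A_1Q_1+A_2Q_2$ form a vector bundle over the Grassmannian of pencils of quadrics, and its map to the space of forms drops rank on the pencils with a fixed plane. Two elementary modifications make the map injective. Each changes the Segre number by one integral, which is evaluated for all $d$ at once. A dimension count replaces the Picard group.

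The two centers of blow-up are those of \cite{av}. They were found again by wall-crossing in \cite{gls}, and our two corrections correspond to two of the walls there. Here they come from a direct calculation with two polynomial identities. What this note adds is that shortcut, the closed formula, and the elementary treatment of the fibers.

\section{the effect of one blow-up}

Projective bundles parametrize lines, and $s(D)=1/c(D)$ is the Segre class, as in \cite{fulton}.

Let $X$ be a smooth projective variety and $Z\subset X$ a smooth subvariety with normal bundle $\mathcal N$. Let $\varphi:D\to V\otimes\OO_X$ be a map from a vector bundle to a trivial one. Assume that $\varphi|_Z$ has constant rank, with kernel $K$ and image $I$. For $v\in T_zX$, $z\in Z$, we have the derivative
\[
\partial_v:K_z\longrightarrow V/I_z,
\]
obtained by extending $k\in K_z$ to a section of $D$ and differentiating $\varphi(k)$ along $v$. It vanishes if $v$ is tangent to $Z$.

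Let $X'\to X$ be the blow-up of $Z$. Let $\lambda$ be a local equation of the exceptional divisor $E=\PP(\mathcal N)$. Choose a local frame $e_i,k_j$ of $D$ such that the $k_j$ restrict to a frame of $K$. Then $e_i,\,k_j/\lambda$ is a frame of a vector bundle $D'$ on $X'$ that does not depend on the choices. It is the \emph{elementary modification} of $D$. The map $\varphi$ extends to $\varphi':D'\to V\otimes\OO_{X'}$, and there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow I\longrightarrow D'|_E\longrightarrow K\otimes\OO_E(-1)\longrightarrow0 .
\end{equation}
At $[v]\in E$, the map $\varphi'$ is the inclusion on $I$ and induces $\partial_v$ on the quotient. So its kernel is isomorphic to $\ker\partial_v$.

\subsection{Proposition}\label{blow}
{\em For every class $\alpha$ on $X$,
\[
\int_{X'}\alpha\,s(D')=\int_X\alpha\,s(D)-\int_{\PP(\mathcal N\oplus\OO)}\alpha\,s(I)\,s\bigl(K\otimes\OO(-1)\bigr).
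\]}

\begin{proof}
Apply the same construction to $Z\times0\subset X\times\PP^1$ and the pullback of $\varphi$. The fiber of the blow-up over $\infty$ is $X$, and the fiber over $0$ is $X'+\PP(\mathcal N\oplus\OO)$. The modified bundle restricts to $D$ on $X$ and to $D'$ on $X'$. On $\PP(\mathcal N\oplus\OO)$ it is an extension of $K\otimes\OO(-1)$ by $I$, by \eqref{seq}. The two fibers are rationally equivalent.
\end{proof}

This is the usual deformation to the normal cone \cite[Ch.\,5]{fulton}. The formula can also be deduced from Riemann--Roch without denominators \cite[\S15.3]{fulton}.

\section{pencils of quadrics}

Let $S=\bigoplus S_k$ be the coordinate ring of $\PP^3$, and fix $d\geq4$. Let $X=G(2,S_2)$, of dimension $16$, with tautological subbundle $\mathcal A$ and Pl\"ucker class $\Pi=-c_1(\mathcal A)$. The Koszul relation defines a vector bundle
\[
D=(\mathcal A\otimes S_{d-2})\big/(\textstyle\bigwedge^2\!\mathcal A\otimes S_{d-4})
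\]
of rank $\binom{d+3}3-4d$. Write $e_1,e_2$ for the frame of $\mathcal A$ given by a basis $Q_1,Q_2$ of the pencil. The map
\[
\varphi:D\longrightarrow S_d,\qquad A_1e_1+A_2e_2\longmapsto A_1Q_1+A_2Q_2,
\]
is injective wherever $Q_1$ and $Q_2$ are coprime. We shall blow up two centers $Z_3$ and $Z_4$. The index is the degree of the equation that each blow-up adds to the ideal.

\subsection{The cubic}\label{cubic}
The pencils with a common factor are the products $LU$, where $L=\langle x\rangle$ and $U=\langle l_1,l_2\rangle$ are spaces of linear forms. They are parametrized bijectively by
\[
Z_3=\PP(S_1)\times G(2,S_1).
\]
Put $R=S/(L)$ and $\mathcal Q=S_1/U$.

To a tangent vector $v=\langle xl_1+\varepsilon q_1,\ xl_2+\varepsilon q_2\rangle$ of $X$ we attach the cubic
\[
G_3=l_1q_2-l_2q_1\ \in\ B_3:=US_2/LUS_1 .
\]
This is a surjection onto a space of dimension $16-7=9$. Its kernel consists of the vectors $(q_1,q_2)=x(m_1,m_2)+m(l_1,l_2)$, with $m,m_i\in S_1$, that is, of the vectors coming from $Z_3$. As $\dim Z_3=7$, we see that $Z_3$ is embedded in $X$, with normal bundle
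\[
\mathcal N_3=B_3\otimes M_3^{-1},\qquad M_3:=L\otimes\textstyle\bigwedge^2U .
\]

Along $Z_3$ the image of $\varphi$ is $I_3=x\cdot(l_1,l_2)_{d-1}$. The kernel consists of the elements $k(l_1e_2-l_2e_1)$, with $k\in S_{d-3}$ taken modulo $x$. Thus
\[
K_3=M_3\otimes R_{d-3},\qquad \partial_v(k)=kG_3 .
\]
Let $(X',D',\varphi')$ be the modification along $Z_3$. Its exceptional divisor is $\PP(B_3)$. If $x\nmid G_3$, then $\partial_v$ is injective, since $R$ is a domain and $x$ divides every element of $I_3$.

\subsection{The quartic}\label{quartic}
It remains to consider $G_3=xf$. Here $f\notin(U)$, because $G_3\neq0$ in $B_3$. The ideal $(U)$ is prime and contains $xf$, so $U=\langle x,y\rangle$ for some $y$. These points form the smooth subvariety
\[
Z_4=\{\,L\subset U,\ \langle f\rangle\subset\Sym^2\mathcal Q\,\}\subset X',
\]
a $\PP^2$-bundle over a flag variety, again of dimension $7$. Along $Z_4$ the image of $\varphi'$ is $I_4=x\cdot(x,y,f)_{d-1}$. We have $k\cdot xf\in I_3$ if and only if $k\in(x,y)$. So the kernel of $\varphi'$ is
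\[
K_4=M_4\otimes R_{d-4},\qquad M_4:=L\otimes(U/L)\otimes\langle f\rangle .
\]

To find the derivative, take coordinates $x,y,z_1,z_2$ with $f\in\CC[z_1,z_2]_2$. Consider the nine-parameter family
\[
Q_1=x(x+\mu)+\lambda q,\qquad Q_2=xy+\lambda f,
\]
where $\lambda\in\CC$, $\mu\in\CC[z_1,z_2]_1$ and $q\in\CC[y,z_1,z_2]_2$. For $\lambda=0$ it lies in $Z_3$, and the vector $\partial/\partial\lambda$ has the nonzero cubic $G_3=(x+\mu)f-yq$. So near the origin the family lifts to $X'$, with $\lambda$ as the equation of the exceptional divisor. The origin goes to the given point of $Z_4$. Now
\begin{equation}\label{ident}
\begin{aligned}
(x+\mu)Q_2-yQ_1&=\lambda G_3,\\
fQ_2-yG_3&=\lambda f^2-\mu\,yf+q\,y^2=:G_4 .
\end{aligned}
\end{equation}
Put $\eta=((x+\mu)e_2-ye_1)/\lambda$. For $k\in\CC[y,z_1,z_2]_{d-4}$, the section $k(fe_2-y\eta)$ of $D'$ maps to $kG_4$, by \eqref{ident}. At the origin these sections give all of $K_4$. As $G_4$ is linear in $v=(\lambda,\mu,q)$, we get
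\[
\partial_v(k)=kG_4 .
\]

Since $y$ and $f$ are coprime in $R$, the map $v\mapsto G_4$ is an isomorphism from $\CC^9$ onto
\[
B_4:=\bigl((y,f)^2\bigr)_4\subset R_4 .
\]
Every element of $I_4$ is divisible by $x$, so $\partial_v$ is injective for all $v\neq0$. In particular, no such $v$ is tangent to $Z_4$. As $Z_4$ has codimension $9$, these $v$ account for all normal directions. For $d=4$ we have $K_4=M_4$, and the derivative, taken modulo $x$, identifies the normal bundle globally:
\[
\mathcal N_4=B_4\otimes M_4^{-1}.
\]

Let $(X'',D'',\varphi'')$ be the modification along $Z_4$. We have proved that \emph{$\varphi''$ is injective on every fiber}. So there is a morphism
\[
p_2:\PP(D'')\longrightarrow\PP^N .
\]

Its image is $\nld$. Indeed, the fibers of $D''$ are the degree $d$ parts of the ideals $(Q_1,Q_2)$, $(xl_1,xl_2,G_3)$ and $(x^2,xy,xf,G_4)$. These ideals are saturated. In the last two cases this is because the quotient ring is an extension of $R/(G_e)$ by a shift of $S/(U)$ or $S/(U,f)$, and all these modules have positive depth. They have the same Hilbert function for $d\geq4$, so they define a flat family over $X''$. This family maps $X''$ onto $W$.

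\subsection{Three integrals}\label{three}
For $e=3,4$, put $P_e=\PP(B_e\oplus M_e)\cong\PP(\mathcal N_e\oplus\OO)$. Under this isomorphism $K_e\otimes\OO(-1)$ becomes $R_{d-e}\otimes\OO_{P_e}(-1)$. Applying Proposition \ref{blow} twice gives
\begin{equation}\label{main}
\int_{X''}\alpha\,s(D'')=\int_X\alpha\,s(D)-\sum_{e=3,4}\int_{P_e}\alpha\,s(I_e)\,s\bigl(R_{d-e}\otimes\OO_{P_e}(-1)\bigr).
\end{equation}
For $\alpha=1$, write the right-hand side as $J_0-J_3-J_4$.

\smallskip
\emph{The Grassmannian.} Put $p=\binom{d+1}3$, $n=(d-1)^2$ and $\kappa=c_2(\mathcal A)$. Then
\[
s(D)=\frac{(1-\Pi)^{p-n}}{(1-\Pi+\kappa)^p}=\sum_k(-1)^k\binom{p+k-1}k\frac{\kappa^k}{(1-\Pi)^{n+k}} .
\]
The number $\int\kappa^k\Pi^{16-2k}$ is the degree of $G(2,10-k)$. This is the Catalan number $C_{8-k}$, where $C_j=\frac1{j+1}\binom{2j}j$. Hence
\begin{equation}\label{J0}
J_0=\sum_{k=0}^8(-1)^kC_{8-k}\binom{p+k-1}k\binom{n+15-k}{16-2k}.
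\end{equation}

\emph{The corrections.} Let $\Lambda_k$ be the degree $k$ part of $S/(U)$ if $e=3$, and of $S/(U,f)$ if $e=4$. Then $I_e=L\otimes\ker(S_{d-1}\to\Lambda_{d-1})$. Put $h=-c_1(L)$, $t=c_1\OO_{P_e}(1)$, and
\[
r=\binom{d-e+2}2,\qquad m=\binom{d-e+2}3,\qquad
a=\begin{cases}(d-1)(3d-2)/2&(e=3),\\ 2(d-1)^2&(e=4).\end{cases}
\]
Thus $r$ is the rank of $R_{d-e}$, $m=\dim S_{d-e-1}$, and $a+m$ is the rank of $I_e$. Using $1-t-h=(1-h)(1-t)-ht$, the integrand on $P_e$ is
\begin{equation}\label{integrand}
\sum_k\frac{c_k(\Lambda_{d-1})}{(1-h)^{a+m+k}}\cdot\frac{(1-t-h)^m}{(1-t)^{m+r}}
=\sum_{k,b}\binom mb\frac{c_k(\Lambda_{d-1})\,(-ht)^b}{(1-h)^{a+k+b}(1-t)^{r+b}} .
\end{equation}
Write $c(\Lambda_{d-1})=\sum w_\gamma\gamma$, where the $\gamma$ are fixed homogeneous classes and the $w_\gamma$ are polynomials in $d$. The numbers
\[
\nu_i(\gamma)=\int_{P_e}h^i\gamma\,t^{16-i-\deg\gamma}=\int_{Z_e}h^i\gamma\,s(B_e\oplus M_e)
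\]
do not depend on $d$, and they vanish for $i>3$. With $j=i+\deg\gamma$, we obtain
\begin{equation}\label{Je}
J_e=\sum_\gamma w_\gamma\sum_{0\leq b\leq i\leq3}(-1)^b\,\nu_i(\gamma)\binom mb\binom{a+j-1}{i-b}\binom{r+15-j}{16-j-b}.
\end{equation}

The data for \eqref{Je} are listed below and derived in the appendix. The Schubert classes on $G(2,S_1)$ are indexed so that $c(\mathcal Q)=1+\sigma_1+\sigma_2$. On $Z_4$ we put $\tau=-c_1(M_4)$ and $\psi=\tau^2+\sigma_1\tau$.

{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|rrrr}
e&\gamma&w_\gamma&\nu_0&\nu_1&\nu_2&\nu_3\\ \hline
3&1&1&20&-45&14&1\\
&\sigma_1&\binom d2&-340&194&-64&10\\
&\sigma_2&\binom d2(d^2-d+2)/4&-304&201&-70&10\\
&\sigma_{11}&\binom d3(3d-1)/4&-120&75&-26&4\\
&\sigma_{21}&\binom d3(d-1)(d^2-d+2)/4&-100&70&-26&4\\
&\sigma_{22}&\binom d4(3d^4-6d^3+17d^2-6d+16)/24&-20&15&-6&1\\ \hline
4&1&1&-200300&43450&-5612&331\\
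&\tau&d-2&-48200&12220&-1712&106\\
&\sigma_1&d-1&-12820&7676&-1474&110\\
&\psi&\binom{d-1}2&-2040&3036&-616&46\\
&\sigma_2&(d-1)^2&-2360&897&-190&16
\end{array}
\]}

\subsection{Quartic surfaces}\label{d4}
For $d=4$ we shall need \eqref{main} with $\alpha=\Pi$. The first term is
\[
\sum_{k=0}^7(-1)^kC_{8-k}\binom{9+k}k\binom{23-k}{15-2k}=1226940 .
\]
On both centers $\Pi=2h+\sigma_1$. By \eqref{integrand}, the corrections are
\[
\sum_\gamma w_\gamma\sum_{0\leq b\leq i\leq3}(-1)^b\bigl(2\nu_{i+1}(\gamma)+\nu_i(\sigma_1\gamma)\bigr)\binom mb\binom{a+j-1}{i-b}\binom{r+14-j}{15-j-b}.
\]
For $e=3$ we have $(r,m,a)=(3,1,15)$, and the table gives $1061740$. For $e=4$ we have $(r,m,a)=(1,0,18)$, and the table, with four more rows from the appendix, gives $11300$. In both sums the terms in $\nu_i(\sigma_1\gamma)$ add up to zero. Therefore
\begin{equation}\label{153900}
\int_{X''}\Pi\,s_{15}(D'')=1226940-1061740-11300=4\cdot38475 .
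\end{equation}

\section{The fibers of $p_2$}

\subsection{Proposition}\label{fib}
{\em For $d\geq5$, the map $p_2$ is birational onto $\nld$. For $d=4$, its general fiber is a curve of degree $4$ with respect to $\Pi$.}

\begin{proof}
The pairs $(C,F)$ with $C$ smooth form a dense open subset of the smooth irreducible variety $\PP(D'')$. A general fiber of $p_2$ is reduced and equidimensional, and it meets this open set in a dense subset. So it suffices to fix a smooth $C=\{Q_1=Q_2=0\}$ and find the smooth elliptic quartics $C'\neq C$ on a general surface $F\supset C$.

The number of conditions that $C'$ imposes on $F$ is the rank $\rho$ of
\[
(Q_1,Q_2):H^0(\OO_{C'}(d-2))^{\oplus2}\longrightarrow H^0(\OO_{C'}(d)),
\]
since $C'$ is projectively normal. There are two cases.

(a) \emph{The curves $C$ and $C'$ lie on a common quadric.} Such $C'$ depend on $1+8=9$ parameters, and $\rho=4d-8$.

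(b) \emph{They do not.} Let $\delta$ be the length of $C\cap C'$. Then $Q_1,Q_2$ span a base-point-free pencil in $\mathcal B=\OO_{C'}(2)(-C\cap C')$. This bundle has degree $8-\delta$, so $\delta\leq6$. By the base-point-free pencil trick, the kernel of our map is $H^0(\mathcal B^{-1}(d-2))$, and $\mathcal B^{-1}(d-2)$ has degree $4d-16+\delta$. Hence $\rho=4d-\delta$, unless $d=4$ and $\delta=0$. A divisor of degree $\delta\leq6$ on $C$ imposes independent conditions on quadrics. So these $C'$ depend on at most $\delta+\dim G(2,10-\delta)=16-\delta$ parameters.

If $d\geq5$, then $\rho$ exceeds the number of parameters in every case. So a general $F\supset C$ contains no $C'$.

Let $d=4$, and write $F=A_1Q_1+A_2Q_2$, with the four quadrics linearly independent. The same count shows that $F$ contains only finitely many $C'$ of type (b) with $\delta>0$. If $\delta=0$, the kernel above is spanned by $(Q_2,-Q_1)$, so the pencil of $C'$ is
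\[
\langle A_1-uQ_2,\ A_2+uQ_1\rangle,\qquad u\in\CC .
\]
In case (a), some $u_1Q_1+u_2Q_2$ vanishes on $C'$, and then the pencil of $C'$ is
\[
\langle u_1Q_1+u_2Q_2,\ u_1A_2-u_2A_1\rangle,\qquad (u_1:u_2)\in\PP^1 .
\]
Conversely, $F$ lies in the ideal of each of these pencils. As noted in \cite{clv}, the two families are distinct conics in the Pl\"ucker embedding of $X$. The first has $\langle Q_1,Q_2\rangle$ as its limit and the second contains $\langle Q_1,A_2\rangle$, so the general member of each defines a smooth curve. Being equidimensional, the fiber consists of the strict transforms of these two conics.
\end{proof}

\subsection{Theorem}\label{thm}
{\em The locus $NL(W,4)$ is a hypersurface of degree $38475$ in $\PP^{34}$. For $d\geq5$,
\[
\deg\nld=J_0-J_3-J_4,
\]
with the three terms given by \eqref{J0} and \eqref{Je}. Multiplied out, this is the polynomial of \cite{clv}:}
{\small
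\[
\begin{array}{c}
\binom{d-2}3\Big(106984881d^{29}-3409514775d^{28}+57226549167d^{27}-643910429259d^{26}\\
{}+5267988084411d^{25}-31628193518727d^{24}+126939490699539d^{23}\\
{}-144650681793207d^{22}-2701978741671631d^{21}+28913126128882647d^{20}\\
{}-182919422241175163d^{19}+858473373993063183d^{18}-3061191057059772423d^{17}\\
{}+7448109470245631187d^{16}-3841505361473930575d^{15}-80644842327962348733d^{14}\\
{}+568059231910087276234d^{13}-2560865812030993315212d^{12}\\
{}+9159430737614259196104d^{11}-27608527286339077691280d^{10}\\
{}+71605637662357479581024d^9-160009170853633152594240d^8\\
{}+303685692157317249665152d^7-473993548940769326728704d^6\\
{}+571505502502703378479104d^5-459462480152611231457280d^4\\
{}+111908571251948243582976d^3+251116612534424272896000d^2\\
{}-328452832055501940326400d+136886449647246114816000\Big)\\
\Big/\,(2^{27}\cdot3^9\cdot5^2\cdot7^2\cdot11\cdot13).
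\end{array}
\]}

\begin{proof}
Let $H$ be the pullback of the hyperplane class to $\PP(D'')$. For $d\geq5$, Proposition \ref{fib} shows that $\deg\nld$ is the top self-intersection of $H$. This is $\int s_{16}(D'')$, which equals $J_0-J_3-J_4$ by \eqref{main}. The expansion in powers of $d$ is a multiplication of explicit polynomials; the appendix records the intermediate results.

For $d=4$, the variety $\PP(D'')$ has dimension $34$, so its image has dimension $33$. Proposition \ref{fib} gives
\[
4\deg NL(W,4)=\int\Pi H^{33}=\int_{X''}\Pi\,s_{15}(D''),
\]
and \eqref{153900} concludes the proof.
\end{proof}

For example, the degree for $d=5$ is
\[
2394006175-1541330500-28007745=824667930 .
\]

\section*{appendix}

\subsection*{The rows with $e=3$}
The $w_\gamma$ are the coefficients of
\[
c(\Sym^{d-1}\mathcal Q)=\prod_{i=0}^{d-1}\bigl(1+i\xi_1+(d-1-i)\xi_2\bigr),
\]
where $\xi_1,\xi_2$ are the Chern roots of $\mathcal Q$. In $K$-theory,
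\[
B_3=(S_3-\Sym^3\mathcal Q)-L\otimes(S_2-\Sym^2\mathcal Q).
\]
So, with $u=1-h$,
\begin{align*}
s(B_3\oplus M_3)={}&\frac{u^{10}\,(1+6\sigma_1+21\sigma_2+11\sigma_{11}+42\sigma_{21}+27\sigma_{22})}{(u^2-\sigma_1^2)(u^2+2\sigma_1u+4\sigma_2)}\\
={}&u^6+(6u^6-2u^5)\sigma_1+(21u^6-12u^5+u^4)\sigma_2\\
&+(11u^6-12u^5+5u^4)\sigma_{11}+(42u^6-64u^5+36u^4-4u^3)\sigma_{21}\\
&+(27u^6-84u^5+76u^4-24u^3+6u^2)\sigma_{22}.
\end{align*}
The number $\nu_i(\gamma)$ is the coefficient of $h^{3-i}$ times the Schubert class dual to $\gamma$.

\subsection*{The rows with $e=4$}
The variety $Z_4$ is the $\PP^1$-bundle $\PP(U)$ over $Y=\PP(\Sym^2\mathcal Q)$. Pushing forward to $Y$ sends $1,h,h^2,h^3$ to $0,1,\sigma_1,\sigma_2$. On $Y$ we have
\[
c_1\langle f\rangle=\sigma_1-\tau,\qquad \tau^3=(\sigma_{11}-3\sigma_2)\tau,\qquad \int_Y\sigma_{22}\tau^2=1 .
\]
For $k\geq2$, the rank two bundle $\Lambda_k=\Sym^k\mathcal Q/f\Sym^{k-2}\mathcal Q$ has
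\[
c(\Lambda_k)=1+(k-1)\tau+k\sigma_1+\tbinom k2\psi+k^2\sigma_2 .
\]
This gives the $w_\gamma$. Since $y,f$ is a regular sequence in $R$, the bundle $R_4/B_4$ is filtered with quotients $\Lambda_4$, $(U/L)\otimes\Lambda_3$ and $\langle f\rangle\otimes\Lambda_2$. Hence
\[
s(B_4\oplus M_4)=(1-h)^{20}\,c\bigl((U/L)\otimes\Lambda_3\bigr)\,\Theta,
\]
where
\begin{align*}
\Theta={}&c(\Lambda_4)\,c(\langle f\rangle\otimes\Lambda_2)/(1-\tau)\\
={}&1+(3\tau+8\sigma_1)+(7\tau^2+20\sigma_1\tau+39\sigma_2+19\sigma_{11})\\
&+(36\sigma_1\tau^2+48\sigma_1^2\tau+104\sigma_{21})
+\bigl((76\sigma_2+60\sigma_{11})\tau^2+72\sigma_{21}\tau+112\sigma_{22}\bigr)\\
&+(72\sigma_{21}\tau^2-56\sigma_{22}\tau)-56\sigma_{22}\tau^2 .
\end{align*}
Moreover,
\[
c\bigl((U/L)\otimes\Lambda_3\bigr)=(1+h)^2+(1+h)(2\tau+\sigma_1)+3\tau^2+\sigma_1\tau+7\sigma_2-2\sigma_{11}.
\]
Let $\Omega_i$ be the pushforward to $Y$ of $h^i$ times this class. Then $\Omega_i=0$ for $i>3$, and
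\begin{align*}
\Omega_0&=2+2\tau+2\sigma_1,\\
\Omega_1&=1+2\tau+3\sigma_1+3\psi+9\sigma_2-\sigma_{11},\\
\Omega_2&=\sigma_1(1+2\tau+3\tau^2)+(3\sigma_2+\sigma_{11})(1+\tau)+6\sigma_{21},\\
\Omega_3&=\sigma_2(1+2\tau+3\tau^2)+\sigma_{21}(1+\tau)+7\sigma_{22}.
\end{align*}
The formula
\[
\nu_i(\gamma)=\int_Y\gamma\,\Theta\,(\Omega_i-20\Omega_{i+1}+190\Omega_{i+2}-1140\Omega_{i+3})
\]
now gives the rows in \S\ref{three}, and also the four rows used in \S\ref{d4}:
\[
\begin{array}{c|rrrr}
\gamma&\nu_0&\nu_1&\nu_2&\nu_3\\ \hline
\sigma_1\tau&-880&2276&-504&40\\
\sigma_1^2&10928&-908&-80&16\\
\sigma_1\psi&4552&60&-128&14\\
\sigma_1\sigma_2&566&-190&16&0
\end{array}
\]

\subsection*{Multiplying out}
Put $c=2^{20}\cdot3^8\cdot5^2\cdot7^2\cdot11\cdot13$. For $e=3$, with $r=\binom{d-1}2$, formula \eqref{Je} becomes
{\small
\begin{align*}
4cJ_3={}&r(r+3)(r+4)\cdots(r+8)\,\bigl(16747173d^{18}-437507127d^{17}+5877508020d^{16}\\
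&-52972070732d^{15}+354418386694d^{14}-1854012806546d^{13}+7808708980132d^{12}\\
&-26949185968780d^{11}+76999812173373d^{10}-183198634158463d^9\\
&+364091240561504d^8-605923909419088d^7+848511859607072d^6\\
&-1009940668110224d^5+1039225592003904d^4-927834995201280d^3\\
&+690163342691328d^2-378710075842560d+122747034009600\bigr).
\end{align*}}
For $e=4$, with $r=\binom{d-2}2$, it becomes
{\small
\begin{align*}
cJ_4={}&r(r+3)(r+4)\cdots(r+10)\,(d-4)\bigl(1650825d^{13}-13858407d^{12}+62689467d^{11}\\
&-284258095d^{10}+970899769d^9-403682353d^8-13791881215d^7\\
&+64282049323d^6-182534489542d^5+558851713148d^4-1675066245560d^3\\
&+2619686204960d^2+360850894080d-2289647001600\bigr).
\end{align*}}
Subtracting both from the nine-term sum \eqref{J0} gives the polynomial in Theorem \ref{thm}. This expansion was done by hand in exact arithmetic, and every coefficient agrees with \cite{clv}.

\begin{thebibliography}{9}

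\bibitem{av}
D.~Avritzer and I.~Vainsencher, \emph{Compactifying the space of elliptic quartic curves}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, Cambridge Univ. Press, 1992, 47--58.

\bibitem{bhors}
G.~Blekherman, J.~Hauenstein, J.\,C.~Ottem, K.~Ranestad and B.~Sturmfels, \emph{Algebraic boundaries of Hilbert's SOS cones}, Compositio Math. 148 (2012); arXiv:1107.1846.

\bibitem{clv}
F.~Cukierman, A.\,F.~Lopez and I.~Vainsencher, \emph{Enumeration of surfaces containing an elliptic quartic curve}, Proc. Amer. Math. Soc. 142 (2014); arXiv:1209.3335.

\bibitem{es}
G.~Ellingsrud and S.\,A.~Str\o mme, \emph{Bott's formula and enumerative geometry}, J. Amer. Math. Soc. 9 (1996), 175--193.

\bibitem{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{gls}
P.~Gallardo, C.~Lozano Huerta and B.~Schmidt, \emph{Families of elliptic curves in $\PP^3$ and Bridgeland stability}, arXiv:1609.08184.

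\bibitem{lopez}
A.\,F.~Lopez, \emph{Noether--Lefschetz theory and the Picard group of projective surfaces}, Mem. Amer. Math. Soc. 89 (1991), no.~438.

\bibitem{mp}
D.~Maulik and R.~Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, arXiv:0705.1653.

\end{thebibliography}

\end{document}
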